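\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}

\title{Constant-Size and Effective Test Sets\\ Beyond Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subset $T$ of a language $L$ is a test set if two morphisms that agree on $T$ must agree on $L$. For the pumped languages $\set{x_0u_1^ix_1\cdots u_m^ix_m \mid i\geq 0}$, the known bounds on the size of test sets grow with $m$, and it was open whether a constant bound exists. We prove that any $14$ words of such a language form a test set. Equivalently, an equality of words
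\[
x_0u_1^ix_1\cdots u_m^ix_m \;=\; y_0v_1^iy_1\cdots v_n^iy_n
\]
that holds for $14$ values of $i$ holds for all $i$. With $d$ independent exponents, we obtain test sets of size $O(d^{10})$, again whatever the number of pumped factors. We also show that a finite test set can be computed for every indexed language, so that equivalence of morphisms on indexed languages is decidable.
\end{abstract}

\noindent\textbf{Keywords}\quad test sets, word equations, bounded languages, indexed languages

\section{Introduction}

Every language over a finite alphabet has a finite test set~\cite{AL85,Guba86}. This leaves two questions for each family of languages: how large test sets must be, and whether they can be computed. For context-free languages both are settled. Plandowski~\cite{Pla94} constructed test sets of size $O(n^6)$ for grammars of size $n$, and Mayer and Hamza~\cite{MH16} reached the optimal size $O(n^3)$.

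Outside this family, the first question has been open already for languages such as $\set{a_1^ia_2^i\cdots a_m^i \mid i \geq 0}$. It leads to the system of equations
\begin{equation}\label{eq:system}
x_0u_1^ix_1\cdots u_m^ix_m \;=\; y_0v_1^iy_1\cdots v_n^iy_n \qquad (i=0,1,2,\dots).
\end{equation}
Kortelainen~\cite{Kor98} showed that it is equivalent to a subsystem of size linear in $m+n$. Whether a size independent of $m$ and $n$ is enough was left open; see Holub and Kortelainen~\cite{HK07}, who obtained a constant bound when $n=1$, and when the primitive roots of the pumped words on each side have equal lengths. Saarela~\cite{Saa19} then proved that any three positive exponents suffice when $n=1$, which solved a long-standing problem on the equation $x_0^i=x_1^i\cdots x_m^i$.

Our main contribution is a constant bound for all $m$ and $n$. If \eqref{eq:system} holds for $11$ exponents $i\geq 3$, or for any $14$ exponents, then it holds for all exponents (Theorem~\ref{theorem:main}). The number $14$ cannot be lowered below $5$, and we do not determine its best value. We deduce test sets of size $O(d^{10})$ for languages pumped by $d$ independent exponents (Theorem~\ref{theorem:several}).

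From Saarela~\cite{Saa19}, and Nowotka and Saarela~\cite{NS22}, we take the idea of assigning heights to the prefixes of a word and looking at an extremal one. Their heights are sums of letter values. We use instead a lexicographically ordered vector that measures repetitions, shortest periods first. Its key property is that pumping makes it strictly convex in $i$.

For the second question, we give an algorithm that computes a test set for any indexed language (Theorem~\ref{theorem:indexed}). It follows that one can decide whether two morphisms agree on an indexed language, a problem that goes back to Culik and Salomaa~\cite{CS78} and, to our knowledge, had remained open.

We do not settle whether the size of test sets of arbitrary languages can be bounded in terms of the alphabet alone. Bounded languages, which include the pumped ones, were proposed as a first case of that problem in~\cite{CoWiki}.

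\section{Notations and Definitions}

\subsection{Words and Patterns}

We write $\Nat=\set{0,1,2,\dots}$. The length of a word $z$ is $|z|$, and its $t$-th letter is $z[t]$. A nonempty word is \emph{primitive} if it is not a power of a shorter word. Conjugates (cyclic shifts) of primitive words are primitive. For a nonempty word $u$, we let $u^\omega=uuu\cdots$. The length of the longest common prefix of two finite or infinite words is denoted $\lcp(\cdot,\cdot)$.

A \emph{pattern} is an expression
\[
P = x_0u_1^ix_1\cdots u_m^ix_m \qquad (m \geq 0),
\]
where the $x_r$ and $u_r$ are words and $i$ is a formal exponent. The words $u_r$ are the \emph{loops} of $P$. Giving $i$ a value in $\Nat$ produces a word $P(i)$. Empty loops can be dropped, and $(u^k)^i$ can be rewritten as $u^i\cdots u^i$. We therefore assume that \emph{all loops are primitive}.

A \emph{$d$-pattern} is defined in the same way, except that each loop carries one of $d$ formal exponents $i_1,\dots,i_d$. The set $\set{P(e)\mid e\in\Nat^d}$ is a \emph{pumped language of dimension $d$}. The finite unions of pumped languages are exactly the bounded semilinear languages.

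\subsection{Morphisms and Test Sets}

A \emph{morphism} is a map $f:\Sigma^*\to\Gamma^*$ that preserves concatenation. Let $L\subseteq\Sigma^*$, with $\Sigma$ finite. We call $T\subseteq L$ a \emph{test set} for $L$ when every two morphisms $f,g:\Sigma^*\to\Gamma^*$ that agree on all words of $T$ agree on all words of $L$.

\section{Test Sets for Pumped Languages}

After cancelling what the two sides of \eqref{eq:system} have in common, we will find that one side has to follow a periodic word $v^\omega$ for a long time, although its first loop does not fit $v^\omega$. Section~\ref{subsection:height} defines a height function, which Section~\ref{subsection:exit} uses to show that this is possible for very few exponents.

\subsection{Fine and Wilf's Lemma}

We need a single classical result.

\begin{lemma}[\cite{FW65}]\label{lemma:fw}
If $u,v$ are nonempty and $\lcp(u^\omega,v^\omega)\geq|u|+|v|$, then $u$ and $v$ are powers of a common word.
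\end{lemma}

For primitive words $u$ and $v$, it has the following consequences.
\begin{itemize}
\item[(F1)] If $1\leq q\leq|u|$, then $u^\omega$ has period $q$ if and only if $q=|u|$.
\item[(F2)] If $xu^\omega=v^\omega$, then $xu^i=v^ix$ for all $i\in\Nat$.
\end{itemize}
For (F2), note that $x$ is a prefix of $v^\omega$, so $xv'=vx$ for a conjugate $v'$ of $v$. Then $u^\omega=v'^{\,\omega}$, and hence $u=v'$.

\subsection{A Convex Height}\label{subsection:height}

In this subsection we fix a primitive word $v$ of length $p\geq 2$. We write $\tau_t$ for the prefix of $v^\omega$ of length $t$.

\paragraph{Measuring repetitions.}
For $q\geq1$ and a word $z$, let $D_q(z)$ be the binary word that has one bit for each position $t>q$ of $z$. This bit is $1$ if $z[t]=z[t-q]$, and $0$ otherwise. For a binary word, put
\[
\sq(1^{n_0}\,0\,1^{n_1}\,0\cdots0\,1^{n_s})=n_0^2+n_1^2+\dots+n_s^2 .
\]
Thus $\sq(y0y')=\sq(y)+\sq(y')$. If $w=w'0w''$ is a binary word containing a $0$, then $w^k=w'0(w''w'0)^{k-1}w''$. With $\mu(w)=\sq(w''w')$, this gives
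\begin{equation}\label{eq:linear}
\sq(y\,w^k\,y')=\sq(y\,w\,y')+(k-1)\,\mu(w)
\end{equation}
for all binary words $y,y'$ and all $k\geq1$.

\paragraph{Height of a word.}
Let $1\leq q<p$. We have $D_q(v^\omega)=w^\omega$ for a word $w$ of length $p$, and $w$ contains a $0$ by (F1). Let $\mu_q=\mu(w)$. For an arbitrary finite word $z$, define
\[
H_q(z)=\sq\bigl(D_q(v^2z)\bigr)-\frac{\mu_q}{p}\,|z|,
\qquad
H(z)=\bigl(H_1(z),\dots,H_{p-1}(z)\bigr).
\]
We call $H(z)\in\mathbb{Q}^{p-1}$ the \emph{height} of $z$. Heights are compared lexicographically, the first coordinate being the most significant. This total order is compatible with addition and with multiplication by positive numbers.

\begin{lemma}\label{lemma:periodic}
$H(\tau_{t+p})=H(\tau_t)$ for all $t\geq0$. Hence the heights of the prefixes of $v^\omega$ have a maximum $H^*$, and $H(\tau_t)=H^*$ for at least one among any $p$ consecutive values of $t$.
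\end{lemma}

\begin{proof}
Take $q$ and $w$ as above. The word $D_q(v^2\tau_t)$ is a prefix of $w^\omega$ of length $2p+t-q\geq p$, so it has the form $wy'$. Then $D_q(v^2\tau_{t+p})=w^2y'$. By \eqref{eq:linear}, going from $t$ to $t+p$ increases both terms in the definition of $H_q$ by $\mu_q$.
\end{proof}

\begin{lemma}\label{lemma:convex}
Let $P$ be a pattern that has a loop of length less than $p$. For all integers $2\leq a<b<c$,
\[
(c-a)\,H(P(b))\;<\;(c-b)\,H(P(a))+(b-a)\,H(P(c)).
\]
In particular, if $P(a)$ and $P(c)$ are prefixes of $v^\omega$, then $H(P(b))<H^*$.
\end{lemma}

\begin{proof}
Let $P=x_0u_1^ix_1\cdots u_m^ix_m$, and let $\ell<p$ be the least length of a loop. Fix $q\leq\ell$. For $i\geq1$, we factor $v^2P(i)$ as
\[
(v^2x_0u_1)\;u_1^{i-1}\;(x_1u_2)\;u_2^{i-1}\cdots(x_{m-1}u_m)\;u_m^{i-1}\;(x_m).
\]
The bit of $D_q$ at a position depends only on the letter at this position and on the $q$ letters before it. Every copy of $u_r$ in $u_r^{i-1}$ is immediately preceded by a copy of $u_r$, and so is the parenthesized factor that follows $u_r^{i-1}$. Since $|u_r|\geq q$, we obtain
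\[
D_q(v^2P(i))=y_0\,w_1^{i-1}\,y_1\cdots w_m^{i-1}\,y_m
\]
for binary words $y_r,w_r$ that do not depend on $i$. Here $w_r$ consists of the last $|u_r|$ bits of $D_q(u_r^2)$. It contains no $0$ exactly when $u_r^\omega$ has period $q$, that is, by (F1), exactly when $|u_r|=q$.

Now let $i\geq2$. For each $w_r$ that contains a $0$, replace $w_r^{i-1}$ by $w_r$. By \eqref{eq:linear}, this changes the value of $\sq$ by an affine function of $i$. The resulting word has a number of zeros that does not depend on $i$. The blocks of ones delimited by these zeros have lengths $\alpha_s+\beta_s(i-1)$, for constants $\alpha_s,\beta_s\geq0$, and some $\beta_s$ is positive if and only if some loop has length $q$.

As $|P(i)|$ is affine in $i$, it follows that for $i\geq2$ the value $H_q(P(i))$ is given by a polynomial in $i$ of degree at most $2$. The coefficient of $i^2$ is $\sum_s\beta_s^2$. This coefficient is zero for $q<\ell$ and positive for $q=\ell$. So the two sides of the claimed inequality agree in their first $\ell-1$ coordinates, and the left side is strictly smaller in coordinate $\ell$.
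\end{proof}

The proof says nothing about the coordinates after $\ell$, where short loops may create or destroy repetitions of longer words. The lexicographic order makes these coordinates irrelevant.

\subsection{Leaving a Periodic Word}\label{subsection:exit}

Let $v$ be primitive. A pattern $x_0u_1^ix_1\cdots u_m^ix_m$ is \emph{$v$-reduced} if $m=0$ or $x_0u_1^\omega\neq v^\omega$. We show that such a pattern cannot follow $v^\omega$ for long at three different exponents.

\begin{lemma}\label{lemma:exit}
Let $v$ be a primitive word of length $p$, and let $R$ be a $v$-reduced pattern. There is an integer $\kappa$ such that the function
\[
E(i)=\lcp(R(i),v^\omega)-\kappa
\]
is nonnegative for $i\geq3$, and such that no integers $3\leq a<b<c$ satisfy all of
\begin{equation}\label{eq:triple}
E(a)\geq2p,\qquad E(b)\geq3p,\qquad E(c)\geq\Bigl(1+\frac{c}{b-1}\Bigr)p .
\end{equation}
\end{lemma}

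\begin{proof}
Let $R=x_0u_1^ix_1\cdots u_m^ix_m$. If $m=0$, or if $x_0u_1^3$ is not a prefix of $v^\omega$, then $\lcp(R(i),v^\omega)$ is constant for $i\geq3$. We take this constant as $\kappa$, and the claim is clear.

Otherwise we take $\kappa=|x_0|$, so that $E(i)\geq0$. After deleting $x_0$ and replacing $v$ by a conjugate, we may assume that $x_0$ is empty, that $E(i)=\lcp(R(i),v^\omega)$, and that $u_1^\omega\neq v^\omega$. Suppose that $a,b,c$ satisfy \eqref{eq:triple}.

\paragraph{The first loop is short.}
Let $\lambda=\lcp(u_1^\omega,v^\omega)$. By Lemma~\ref{lemma:fw}, $3|u_1|\leq\lambda<p+|u_1|$. Hence $|u_1|<p/2$ and $\lambda<2p$. If we had $c|u_1|>\lambda$, then $E(c)=\lambda<2p$, contrary to \eqref{eq:triple}. Therefore $c|u_1|\leq\lambda<p+|u_1|$, and
\begin{equation}\label{eq:short}
b\,|u_1|\leq(c-1)\,|u_1|<p .
\end{equation}
In particular $p\geq2$, and we can use the height $H$ associated with $v$.

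\paragraph{A highest prefix of $R(b)$.}
By Lemma~\ref{lemma:periodic}, there is a prefix $z$ of $v^\omega$ with
\[
H(z)=H^*\qquad\text{and}\qquad b|u_1|\leq|z|<b|u_1|+p .
\]
By \eqref{eq:short}, $|z|<2p\leq E(b)$, so $z$ is a prefix of $R(b)$. It includes the whole factor $u_1^b$, and thus has one of two forms:
\begin{itemize}
\item[(i)] $z=u_1^bx_1\cdots u_r^b\,x'$, where $r\geq1$ and $x'$ is a prefix of $x_r$;
\item[(ii)] $z=u_1^bx_1\cdots u_{r-1}^bx_{r-1}\,u_r^k\,u'$, where $r\geq2$, $0\leq k\leq b-1$, and $u'$ is a proper prefix of $u_r$.
\end{itemize}

In case (ii), we claim that $k\leq2$ or $k=b-1$. Assume instead that $3\leq k\leq b-2$. Then $|u_r|\leq|z|-b|u_1|<p$. Consider the pattern with a single loop
\[
P=(u_1^bx_1\cdots u_{r-1}^bx_{r-1})\;u_r^i\;u' ,
\]
for which $P(k)=z$. The words $P(k-1)$ and $P(k+1)$ are prefixes of $R(b)$, and their lengths are less than $3p\leq E(b)$. So they are prefixes of $v^\omega$. Lemma~\ref{lemma:convex}, applied to $k-1,k,k+1$, gives $H(z)<H^*$, which is false. This proves the claim.

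\paragraph{Moving the prefix to other exponents.}
For $i\geq3$, define
\[
Z(i)=
\begin{cases}
u_1^ix_1\cdots u_r^i\,x' & \text{in case (i),}\\
u_1^ix_1\cdots u_{r-1}^ix_{r-1}\,u_r^k\,u' & \text{in case (ii) with $k\leq2$,}\\
u_1^ix_1\cdots u_{r-1}^ix_{r-1}\,u_r^{i-1}\,u' & \text{in case (ii) with $k=b-1$.}
\end{cases}
\]
In each case $Z(b)=z$, and $Z(i)$ is a prefix of $R(i)$ for every $i\geq3$.

We check that $Z(a)$ and $Z(c)$ are prefixes of $v^\omega$. First, $|Z(a)|\leq|z|<2p\leq E(a)$. Next, we have $|Z(i)|=i|u_1|+A+B(i-1)$ for constants $A,B\geq0$, and $A+B(b-1)<p$ by the choice of $z$. Together with \eqref{eq:short}, this gives
\[
|Z(c)|<\frac{c}{c-1}\,p+\frac{c-1}{b-1}\,p\leq\Bigl(1+\frac{c}{b-1}\Bigr)p\leq E(c).
\]

Finally, by writing each $u_s^i$ as $u_s\,u_s^{i-1}$, we get a pattern $P'$ with $Z(i)=P'(i-1)$ for all $i\geq3$. One of its loops is $u_1$, which is shorter than $p$. Lemma~\ref{lemma:convex}, applied to $P'$ and to $a-1,b-1,c-1$, gives $H(z)<H^*$. This contradicts the choice of $z$.
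\end{proof}

\subsection{One Exponent}

We can now prove our main result.

\begin{theorem}\label{theorem:main}
Let $P$ and $Q$ be patterns. If $P(i)=Q(i)$ for $11$ integers $i\geq3$, and in particular if this holds for $14$ integers $i\geq0$, then $P(i)=Q(i)$ for all $i\in\Nat$. Consequently, any $14$ distinct words of a pumped language of dimension $1$ form a test set for it.
\end{theorem}

\begin{proof}
The image of a pattern under a morphism is a pattern, so the second statement follows from the first. We prove the first by induction on the total number of loops. Call $i$ a \emph{solution} if $i\geq3$ and $P(i)=Q(i)$, and assume that there are at least $11$ solutions. If neither pattern has a loop, there is nothing to prove. If exactly one has a loop, comparing lengths shows that there is at most one solution. So we may assume that both have a loop.

\paragraph{Cancelling loops.}
Write $P=xu^iP_1$ and $Q=yv^iQ_1$, where $P_1,Q_1$ are patterns and, by symmetry, $|y|\leq|x|$. Since a solution exists, $y$ is a prefix of $x$. We delete it from both sides, and assume from now on that $y$ is empty.

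Suppose that $xu^\omega=v^\omega$. By (F2), for every $i\in\Nat$ the equality $P(i)=Q(i)$ is equivalent to $xP_1(i)=Q_1(i)$. This equation has fewer loops, and we conclude by induction.

In the remaining case, $P$ is $v$-reduced. We show that there are then at most $10$ solutions, which is a contradiction.

\paragraph{Comparing the two sides with $v^\omega$.}
If $Q_1$ is not $v$-reduced, then (F2) moves its first loop to the front, where it becomes $v^i$. Repeating this step, we get an integer $\sigma\geq1$ and a $v$-reduced pattern $Q'$ such that $Q(i)=v^{\sigma i}Q'(i)$ for all $i$. Let $p=|v|$. Every solution satisfies
\[
\lcp(P(i),v^\omega)=\sigma ip+\lcp(Q'(i),v^\omega).
\]
Apply Lemma~\ref{lemma:exit} to $P$, giving $\kappa$ and $E$, and to $Q'$, giving $\kappa'$ and $E'$. With the rational number $j=(\kappa-\kappa')/(\sigma p)$, the last equality reads $E(i)-E'(i)=\sigma p\,(i-j)$. Since $E$ and $E'$ are nonnegative, every solution $i$ satisfies
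\begin{equation}\label{eq:far}
E(i)\geq(i-j)\,p\quad\text{if $i\geq j$},
\qquad\qquad
E'(i)\geq(j-i)\,p\quad\text{if $i\leq j$}.
\end{equation}

\paragraph{Counting the solutions.}
We split the solutions into three ranges.
\begin{itemize}
\item \emph{At most two solutions satisfy $i\geq j+2$.} Suppose that $a<b<c$ are three of them. By \eqref{eq:far}, $E(a)\geq2p$, $E(b)\geq3p$ and $E(c)\geq(3+c-b)p$. Moreover,
\[
1+\frac{c}{b-1}=2+\frac{c-b+1}{b-1}\leq3+c-b .
\]
So \eqref{eq:triple} holds, contradicting Lemma~\ref{lemma:exit}.

\item \emph{At most five solutions satisfy $j-3<i<j+2$,} because this open interval contains at most five integers.

\item \emph{At most three solutions satisfy $i\leq j-3$.} Suppose that $i_1<i_2<i_3<i_4$ are four of them. By \eqref{eq:far}, $E'$ is at least $3p$ on each. If $i_4\leq2(i_3-1)$, then $(i_2,i_3,i_4)$ satisfies \eqref{eq:triple} for $E'$. Otherwise $i_4\geq2i_3-1$, so that
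\[
j-i_3\;\geq\; i_4+3-i_3\;\geq\; i_3+2\;\geq\;1+\frac{i_3}{i_2-1},
\]
and $(i_1,i_2,i_3)$ satisfies \eqref{eq:triple} for $E'$. Both cases contradict Lemma~\ref{lemma:exit}.
\end{itemize}
Altogether there are at most $2+5+3=10$ solutions.
\end{proof}

\subsection{Several Exponents}

Applying Theorem~\ref{theorem:main} to one exponent at a time gives a test set of size $11^d$ in dimension $d$. Because the theorem allows arbitrary exponents, and not just consecutive ones, we can do much better.

\begin{theorem}\label{theorem:several}
Every pumped language of dimension $d$ has a test set with at most $\binom{d}{s}11^s=O(d^{10})$ elements, where $s=\min(d,10)$.
\end{theorem}

\begin{proof}
Let $P$ be a $d$-pattern. For $J\subseteq\set{1,\dots,d}$, let
\[
C_J=\set{e\in\Nat^d\mid e_k=126\text{ for all }k\notin J}.
\]
The test set consists of the words $P(e)$ such that, for some $J$ of size $s$, we have $e\in C_J$ and $3\leq e_k\leq13$ for all $k\in J$.

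Let $f$ and $g$ be morphisms that agree on these words, and let $X$ be the set of all $e\in\Nat^d$ with $f(P(e))=g(P(e))$. For $e,\delta\in\Nat^d$, the map $t\mapsto P(e+t\delta)$ is given by a pattern. Theorem~\ref{theorem:main} thus yields the first of the following properties, and the second follows by taking for $\delta$ a unit vector.
\begin{itemize}
\item[(a)] If $e+t\delta\in X$ for $11$ integers $t\geq3$, then $e+t\delta\in X$ for all $t\in\Nat$.
\item[(b)] If $A_1\times\dots\times A_d\subseteq X$ and $A_k$ contains $11$ integers that are at least $3$, then the inclusion still holds when $A_k$ is replaced by $\Nat$.
\end{itemize}

We prove that $C_J\subseteq X$ whenever $|J|\geq s$, by induction on $|J|$. For $|J|=s$, this follows from (b). Let $|J|>s$, so that $|J|\geq11$, and choose distinct elements $k_1,\dots,k_{11}$ of $J$. Partition $\set{3,\dots,123}$ into sets $I_1,\dots,I_{11}$ of size $11$, and let $\delta$ be the indicator vector of $J$.

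Consider any $e\in C_J$ such that $e_{k_r}\in I_r$ for all $r$. The $11$ numbers $t_r=126-e_{k_r}$ are distinct and at least $3$. The point $e+t_r\delta$ belongs to $C_{J\setminus\set{k_r}}$, and hence to $X$ by induction. By (a), $e\in X$. The points $e$ considered here form a product set, so applying (b) to the coordinates $k_1,\dots,k_{11}$ gives $C_J\subseteq X$.

Taking $J=\set{1,\dots,d}$, we get $X=\Nat^d$.
\end{proof}

The exponent vectors in this construction depend only on $d$. Taking unions, a bounded semilinear language with $N$ components of dimension at most $d$ has an explicit test set of size $O(Nd^{10})$.

\subsection{Lower Bounds}

Let $U=\la\lb\la\lb\la$ and $V(i)=(\la\lb)^i\,\la^i\,(\lb\la)^i$. We have $V(i)=U^i$ for $i=0,1,2$, a known example from the study of the case $n=1$ (see~\cite{Saa19}). Therefore
\[
U^i\,V(i)\,U^3=U^3\,V(i)\,U^i
\]
holds for $i=0,1,2$, and it trivially holds for $i=3$. It fails for $i=4$: after the common prefix $U^4$, the left side continues with $\la$ and the right side with $\lb$. So $14$ cannot be replaced by $4$ in Theorem~\ref{theorem:main}. Also, three positive exponents, which suffice for $n=1$, do not suffice in general.

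In a free group there is no constant bound at all. Define iterated commutators by $g_0=\lb$ and $g_r=[\la^{i-r},g_{r-1}]$. Each $g_r$ is a pattern over $\set{\la^{\pm1},\lb^{\pm1}}$. If $k\neq0$ and $g\notin\langle\la\rangle$, then $[\la^k,g]$ is nontrivial and has exponent sum zero in $\la$, so it also lies outside $\langle\la\rangle$. Hence $g_r=1$ exactly for $i\in\set{1,\dots,r}$.

\section{Test Sets for Indexed Languages}

We now turn to the computation of test sets. This section is independent of the previous one.

\subsection{Macro Grammars}

We describe indexed languages by outside-in macro grammars, into which indexed grammars can be effectively translated~\cite{Fis68}. Let $Y=\set{y_1,\dots,y_h}$ be a set of parameters. A \emph{macro grammar} has finitely many non-terminals, each with an arity at most $h$, a start symbol $S$ of arity $0$, and finitely many rules $A(y_1,\dots,y_k)\to s$. The term $s$ is built from words over $\Sigma\cup\set{y_1,\dots,y_k}$ by concatenation and by calls $B(s_1,\dots,s_r)$, where $B$ has arity $r$.

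We use the fixed-point characterization of the generated language~\cite{Fis68,ES77}. Define languages $K_A^t$ over $\Sigma\cup Y$ as follows:
\begin{itemize}
\item $K_A^0=\emptyset$;
\item $K_A^{t+1}$ is the union of the values of the right-hand sides of the rules for $A$. Words and concatenation have their usual meaning. The value of $B(s_1,\dots,s_r)$ is obtained from $K_B^t$ by replacing each occurrence of each $y_k$, independently, by a word in the value of $s_k$.
\end{itemize}
These languages are finite, computable and increasing in $t$. The generated language is $\bigcup_tK_S^t$.

\subsection{Construction of the Test Set}

We show how to find a stage $t$ at which $K_S^t$ is a test set. The use of matrices and of Hilbert's basis theorem is standard; see~\cite{Guba86,Hon00,SMK18}. What we add is to interpret the parameters as \emph{subspaces} of matrices, which accounts for their independent replacement.

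\begin{theorem}\label{theorem:indexed}
Given an indexed grammar generating $L\subseteq\Sigma^*$ and an integer $n\geq1$, one can compute a finite set $T\subseteq L$ such that $\varphi(T)$ and $\varphi(L)$ have the same linear span for every monoid morphism $\varphi:\Sigma^*\to\mathbb{C}^{n\times n}$. For $n=4$, the set $T$ is a test set for $L$.
\end{theorem}

\begin{proof}
An \emph{assignment} $\theta$ maps each symbol of $\Sigma\cup Y$ to a linear subspace of $\mathbb{C}^{n\times n}$. For a language $K$ over $\Sigma\cup Y$, let $\theta(K)$ be the span of all products $M_1\cdots M_k$ such that $z_1\cdots z_k\in K$ for some symbols $z_r$ with $M_r\in\theta(z_r)$. The empty product is the identity matrix. We write $K\approx K'$ if $\theta(K)=\theta(K')$ for every assignment $\theta$.

\paragraph{The relation $\approx$ is a congruence.}
It is clearly preserved by unions and concatenations. Let $\widehat K$ be obtained from $K$ by substituting languages $L_1,\dots,L_r$ for $y_1,\dots,y_r$. Since matrix products are multilinear and occurrences are replaced independently, $\theta(\widehat K)=\theta'(K)$, where $\theta'(y_k)=\theta(L_k)$ for $k\leq r$ and $\theta'$ agrees with $\theta$ elsewhere. So $\approx$ is also preserved by substitution. Consequently, if
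\begin{equation}\label{eq:stable}
K_A^t\approx K_A^{t+1}\qquad\text{for all non-terminals $A$},
\end{equation}
then \eqref{eq:stable} holds at all later stages too, and $K_S^t\approx L$.

\paragraph{Finding a stable stage.}
Describe an assignment by listing $n^2$ spanning matrices for each symbol. Assignments are then described by the points of a fixed finite-dimensional complex space. As $K_A^t$ is finite, $\theta(K_A^t)$ is spanned by finitely many matrices whose entries are computable integer polynomials in the coordinates of this point. For $0\leq r\leq n^2$, let $W_{A,r}^t$ be the set of points where $\dim\theta(K_A^t)\leq r$. It is an algebraic set, defined by the vanishing of minors of order $r+1$.

Since $K_A^t\subseteq K_A^{t+1}$, we have $W_{A,r}^t\supseteq W_{A,r}^{t+1}$, and \eqref{eq:stable} holds exactly when all these inclusions are equalities. By Hilbert's basis theorem, this is the case for all large enough $t$. Equality of complex algebraic sets given by integer polynomials is decidable. We can therefore find a stage $t$ satisfying \eqref{eq:stable}, and we output $T=K_S^t$. The claim about spans follows by taking $\theta(a)=\mathbb{C}\,\varphi(a)$ for $a\in\Sigma$.

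\paragraph{From spans to test sets.}
Let $f,g:\Sigma^*\to\Gamma^*$ agree on $T$. We may assume that $\Gamma=\set{1,\dots,k}$. The morphism $\iota$ that sends $\gamma\in\Gamma$ to $\left(\begin{smallmatrix}k+1&\gamma\\0&1\end{smallmatrix}\right)$ is injective on $\Gamma^*$, by uniqueness of expansions in base $k+1$. Let $\varphi(w)$ be the block-diagonal $4\times4$ matrix with blocks $\iota(f(w))$ and $\iota(g(w))$. Having equal diagonal blocks is a linear condition. It holds on $\varphi(T)$, and hence on $\varphi(L)$. So $f$ and $g$ agree on $L$.
\end{proof}

To decide whether two morphisms agree on an indexed language, it now suffices to compare them on $T$. In contrast with the linear span, the Zariski closure of $\varphi(L)$ is not computable from an indexed grammar for $L$ and a morphism $\varphi$ into rational matrices~\cite{ANSW25}.

\end{document}
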